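# Optimal residual entanglement in single-copy entanglement purification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Failed events in hyperentanglement purification can keep some entanglement. A recent experiment on silicon chips found such residual entanglement under bit-flip and phase-flip noise, but none under white noise. Those findings concern one type of circuit, whereas a programmable chip can realize many others. In this paper, we determine the exact trade-off between distilled and residual entanglement over all protocols based on local operations and classical communication. The two degrees of freedom may suffer any common mixture of flip and white noise, with arbitrary strengths that leave them entangled. We prove that every protocol is dominated by time sharing between two settings: a parity check whose failed events are kept, and a bypass that outputs the better qubit. Under white noise, a purifying protocol that matches the distilled output of the parity check must leave all its other outputs separable. We also obtain the optimal fidelity at every success probability for any common Pauli noise profile, including two copies of any entangled Bell-diagonal state.

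*Introduction*—Entanglement purification converts noisy pairs into fewer pairs of higher fidelity [1,2]. With hyperentanglement, two degrees of freedom (DOFs) of one photon pair supply both inputs [3]. When their error rates differ, the rejected events can remain entangled [4,5]. Yu *et al.* [6] observed this residual entanglement on chip. By reconfiguring the circuit, they recovered it under bit-flip (BF) noise for either ordering of the fidelities. Under white noise they found none.

It has remained unclear whether another circuit, a weak measurement, or feed-forward could recover more. Rozpędek *et al.* [7] proved that the parity check of Ref. [2] is optimal for two identical Bell-diagonal states of rank at most three. For rank four, their numerical bounds based on the positive partial transpose (PPT) cease to match it near Werner states. Jansen *et al.* [8] established its optimal fidelity for identical inputs within bilocal Clifford protocols. PPT bounds cannot close the gap, because a PPT operation outperforms the parity check on Werner states [9]. These optimality results also concern only the accepted events.

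In this work, we bound all outcomes of a protocol simultaneously, for full-rank and unequal inputs. The bound holds for all separable operations, and hence for local operations and classical communication (LOCC) with any number of rounds. The work is analytical, and complete proofs are given in the Supplementary Information.

*Theoretical setup*—The input is a product $\rho_a\otimes\rho_b$ of Bell-diagonal states, where $a$ denotes the better DOF, whether spatial or polarization. The Pauli error $\sigma_i$ occurs on the two DOFs with probabilities $a_i$ and $b_i$, where $\sigma_0=I$ and
$$
\tfrac12<b_0\le a_0<1,\qquad a_i=(1-a_0)q_i,\qquad b_i=(1-b_0)q_i\quad(i=1,2,3). \tag{1}
$$
We call the probability vector $q$ the noise profile. Local unitaries order it as $q_1\ge q_2\ge q_3$. BF and phase-flip (PF) noise both give $q=(1,0,0)$, and white noise gives $q=(\frac13,\frac13,\frac13)$. Their mixtures are the profiles with $q_2=q_3$.

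Write $m_a=a_1+a_2$ and $s_a=1-m_a$, and likewise for $b$. In the parity check, Alice and Bob compare their values of $\sigma_3\otimes\sigma_3$. It succeeds with probability $P=s_as_b+m_am_b$ and fails with probability $Q=1-P$. After a Pauli correction, the distilled and residual fidelities are [4,6]
$$
F_d=\frac{a_0b_0+a_3b_3}{P},\qquad F_r=\frac{a_0b_1+a_3b_2}{Q}. \tag{2}
$$
A failed output can be replaced by $|00\rangle$, so failed events reach the fidelity $R=\max\{F_r,\frac12\}$. The bypass discards $\rho_b$ and gives fidelity $a_0$.

A general protocol is any instrument with product Kraus operators and a two-qubit output. Its outcome $k$ has probability $p_k$ and fidelity $F_k$ with $|\Phi^+\rangle$. The protocol may depend on $a$ and $b$.

*Theoretical result*—Two circuit settings suffice for every increasing convex measure of output quality.

**Theorem 1.** Suppose that $q_2=q_3$ or $F_r\le\frac12$. For every protocol there is a $\xi\in[0,1]$ such that, for all continuous nondecreasing convex $f$,
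$$
\sum_kp_kf(F_k)\le\xi\,[Pf(F_d)+Qf(R)]+(1-\xi)f(a_0). \tag{3}
$$
The right side is attained by running the parity check with probability $\xi$ and the bypass otherwise.

The hypothesis covers all three noise models of Ref. [6]. It also covers identical inputs with any profile, because $F_r>\frac12$ is equivalent to
$$
(a_0-a_3)(b_1-b_2)>(a_1+a_2)(b_0+b_3). \tag{4}
$$

**Corollary.** Assume in addition that $F_d>a_0$. If a protocol delivers fidelity $F_d$ with probability $\pi$, then $\pi\le P$, and its other outcomes obey the tight bound
$$
\sum_{\text{other }k}p_k(F_k-R)_+\le\Big(1-\frac\pi P\Big)(a_0-R), \tag{5}
$$
where $x_+=\max\{x,0\}$. At $\pi=P$, no other outcome has fidelity above $R$, and an entangled residual output is possible if and only if Eq. (4) holds.

Under BF and PF noise, the reconfiguration strategy of Ref. [6] is therefore optimal. Under white noise, Eq. (4) never holds. Residual entanglement then always costs distilled pairs, and Eq. (5) gives the exact cost.

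If only accepted events count, the profile can be arbitrary. Define $R_*=(a_0-PF_d)/Q$.

**Theorem 2.** For every profile $q$, the largest fidelity attainable with success probability $\pi>0$ is $a_0$ if $F_d\le a_0$. Otherwise it is
$$
F_{\rm opt}(\pi)=\begin{cases}F_d,&\pi\le P,\\ R_*+(a_0-R_*)/\pi,&\pi\ge P.\end{cases} \tag{6}
$$

For identical inputs, Eq. (6) is the extrapolated curve used as an achievable benchmark in Ref. [7]. Theorem 2 shows that it is exact at full rank, including Werner states.

As an unequal example, ideal Werner states with the fidelities $0.845$ and $0.734$ of Ref. [6] have $F_d\approx0.83<a_0$. No LOCC protocol can turn this loss of fidelity into a gain.

*Conclusion*—We have determined the optimal joint production of distilled and residual entanglement under flip noise, white noise and their mixtures. Non-Clifford circuits and feed-forward offer no advantage over two fixed chip settings.

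Two cases remain open. If $q_2>q_3$ and $F_r>\frac12$, Eq. (3) holds with $R$ evaluated for the profile $(q_1+q_2-q_3,q_3,q_3)$, but we do not claim that it is tight. If the two DOFs have different profiles, separable operations can exceed Eq. (6), as shown in Sec. VI, and we do not know whether LOCC can.

# Supplementary Information

## I. Model of a general protocol

Fix one product Kraus operator $A\otimes\sqrt2B^T$, where $A$ is $2\times4$ and $B$ is $4\times2$. Put $X_{ij}=A(\sigma_i\otimes\sigma_j)B$. The input error $(i,j)$ produces the output Bell state with error $\sigma_k$ with weight
$$
|\tfrac12{\rm Tr}\,\sigma_kX_{ij}|^2=|\langle\phi|\sigma_i\otimes\sigma_j\otimes\sigma_k|\psi\rangle|^2,
$$
where $|\psi\rangle=\sum B_{mr}|m,r\rangle$ and $\langle\phi|=\frac12\sum A_{rm}\langle m,r|$.

Let $M_{ij}$ be the weight for $k=0$, and let $E_{ij}$ be the sum over $k=1,2,3$. Set $T=M+E$ and $D=M-E$. Trace preservation means that each $T_{ij}$ sums to one over all Kraus operators. The probability and the unnormalized fidelity are
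$$
N=\sum a_ib_jT_{ij},\qquad G=\sum a_ib_jM_{ij}.
$$

Let $\theta(\alpha,\beta)=(-\beta^*,\alpha^*)$ be the qubit spin flip, and let $\Theta=\theta^{\otimes3}$. Replacing $\phi$ by $\Theta\phi$ defines nonnegative weights $\bar M$ and $\bar E$, analogous to shadow enumerators [10].

Let $H$ be the $4\times4$ matrix with $-1$ on the diagonal and $+1$ elsewhere, so that $H^2=4I$. Its first row is $\eta=(-1,1,1,1)$. The spin flip sends a qubit state $\rho$ to $\frac12\sum_i\eta_i\sigma_i\rho\sigma_i$. Therefore
$$
\bar M=-\tfrac18HDH,\qquad \bar E=\tfrac18H(3M+E)H,\qquad D=-\tfrac12H\bar MH. \tag{S1}
$$
In particular, for $i\ge1$,
$$
D_{0j}+D_{ij}=\sum_{i'\ne0,i}\Big(\bar M_{i'j}-\sum_{j'\ne j}\bar M_{i'j'}\Big). \tag{S2}
$$

Below, $l$ and $n$ run over $1,2,3$. We write $c_a=2a_0-1$, $c_b=2b_0-1$ and $\kappa=q_3/(q_1+q_2)\le\frac12$. Then
$$
c_b\le c_a,\quad m_a\le m_b,\quad a_3=\kappa m_a,\quad b_3=\kappa m_b,\quad Q=m_b+m_a(c_b+2b_3),
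$$
and direct substitution gives
$$
Q(2R_*-1)=c_a(m_b+2b_3)-c_bm_a,\qquad Q(R_*-F_r)=(a_0-a_3)(b_2+b_3). \tag{S3}
$$
Thus $R\le R_*$. Also, $Q(a_0-R_*)=P(F_d-a_0)$.

## II. Constraints on product Kraus operators

**Lemma.** Every product Kraus operator satisfies
$$
D_{00}\le E_{n0}+\sum_lE_{0l}\quad\text{for each }n, \tag{S4}
$$
$$
3D_{00}\le\sum_l(E_{l0}+2E_{0l}), \tag{S5}
$$
$$
3M_{00}\le\sum_l(E_{l0}+E_{0l})+\sum_{n,l}M_{nl}, \tag{S6}
$$
$$
3D_{00}\le\sum_l(E_{l0}+E_{0l})+\bar E_{00}, \tag{S7}
$$
$$
D_{00}\le E_{10}+E_{01}+\bar E_{00}+M_{11}+\bar M_{11}. \tag{S8}
$$

These inequalities remain valid if the DOFs are exchanged, or if the error labels are shifted by absorbing a Pauli matrix into $B$.

*Proof of (S6) and (S7).* We use the Breuer–Hall argument [11]. Since $\Theta\phi\perp\phi$, Bessel's inequality gives
$$
M_{00}+\bar M_{00}\le\|\phi\|^2\|\psi\|^2=\tfrac18\sum_{ij}T_{ij}.
$$
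By (S1), this is (S6). Equation (S1) also gives
$$
2\bar E_{00}-2\sum_{n,l}\bar M_{nl}=3M_{00}-2E_{00}-\sum_l(E_{l0}+E_{0l})+\sum_{n,l}M_{nl}.
$$
Inserting (S6) yields (S7).

*Proof of (S4) and (S5).* Write $X_{00}=\omega+x\cdot\sigma$. Let $u_l,v_l\in\mathbb C^3$ be the vector parts of $X_{l0}$ and $X_{0l}$. Then $M_{00}=|\omega|^2$, $E_{00}=\|x\|^2$, $E_{l0}=\|u_l\|^2$ and $E_{0l}=\|v_l\|^2$. Dot products here are bilinear. Put $S=\sum u_lu_l^T$ and $S'=\sum v_lv_l^T$.

First, $S-S'=\chi I$ for some scalar $\chi$. To see this, take $z$ with $z\cdot z=0$. Then $C=B(z\cdot\sigma)A$ has rank at most one, so its two partial traces satisfy ${\rm Tr}\,C_1^2={\rm Tr}\,C_2^2$. Hence
$$
4z^TSz=2{\rm Tr}\,C_1^2-({\rm Tr}\,C)^2=4z^TS'z.
$$
A quadratic form that vanishes on the conic $z\cdot z=0$ is a multiple of $z\cdot z$, which proves the claim.

Next, let $\Sigma=\sigma_2\otimes\sigma_2$, and let $L_\alpha$ run over the six matrices $\sigma_l\otimes I$ and $I\otimes\sigma_l$. Every $4\times4$ matrix satisfies
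$$
\Sigma C^T\Sigma=({\rm Tr}\,C)I-\tfrac12\sum_\alpha L_\alpha CL_\alpha .
$$
Take $C=BZA$, and multiply by $A$ on the left and $B$ on the right. This gives
$$
(k\cdot\sigma)({\rm Tr}\,Z-Z)(k'\cdot\sigma)={\rm Tr}(ZX_{00})X_{00}-\tfrac12\sum_\alpha X_\alpha ZX_\alpha . \tag{S9}
$$
Here $X_\alpha=AL_\alpha B$. The matrices $k\cdot\sigma=A\Sigma A^T\sigma_2$ and $k'\cdot\sigma=\sigma_2B^T\Sigma B$ are traceless because $\Sigma$ is symmetric.

Write $X_\alpha=\omega_\alpha+x_\alpha\cdot\sigma$. Choose $z$ with $\|z\|=1$ and $k\cdot z=k'\cdot z=0$. The scalar part of (S9) at $Z=I$ and its vector part at $Z=z\cdot\sigma$ are
$$
k\cdot k'=2\omega^2-\tfrac12\sum_\alpha(\omega_\alpha^2+x_\alpha\cdot x_\alpha),
$$
$$
(k\cdot k')z=2(x\cdot z)x-\tfrac12\sum_\alpha\big[(\omega_\alpha^2-x_\alpha\cdot x_\alpha)z+2(x_\alpha\cdot z)x_\alpha\big].
$$
Eliminate $k\cdot k'$, use $S=S'+\chi I$, and multiply by $z^\dagger$. The result is
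$$
\omega^2=z^\dagger xx^Tz+\big(\chi+\tfrac12{\rm Tr}\,S'\big)+\Delta(z),\qquad \Delta(z)=\sum_lv_l^T(\tfrac12I-zz^\dagger)v_l. \tag{S10}
$$
The first term has modulus at most $E_{00}$. Since $I-2zz^\dagger$ is unitary, $|\Delta(z)|\le\frac12\sum E_{0l}$, as in Buzano's inequality. The middle term equals $\frac13{\rm Tr}\,S+\frac16{\rm Tr}\,S'$, so the triangle inequality proves (S5).

For (S4), choose a unit vector $z'$ with $u_l\cdot z'=0$ for both $l\ne n$. Evaluating $S-S'=\chi I$ on $z'$ shows that the middle term also equals $z'^\dagger u_nu_n^Tz'+\Delta(z')$. Its modulus is thus at most $E_{n0}+\frac12\sum E_{0l}$, which proves (S4).

*Proof of (S8).* Identify $v\in\mathbb C^2$ with the quaternion whose matrix has columns $v$ and $\theta v$. The quaternion units are $e_0=I$ and $e_l=-i\sigma_l$, and the real inner product is $(u,v)={\rm Re}(\bar uv)$. The first column of $\bar uv$ has entries $\langle u|v\rangle$ and $\langle\theta u|v\rangle$.

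The antiunitary involution $\theta\otimes\theta$ commutes with $\sigma_1\otimes\sigma_1$. Each eigenspace, labeled $\pm$, therefore has an orthonormal basis of two fixed vectors. Let $\psi^\pm_m$ and $\phi^\pm_m$ ($m=1,2$) be the output-qubit components of $\psi$ and $\phi$ in this basis. In each sector, with its label suppressed, define
$$
U_k=\sum_m\bar\phi_me_k\psi_m,\qquad V=\psi_1\bar\phi_1+\psi_2\bar\phi_2,\qquad W=\psi_1\bar\phi_2-\psi_2\bar\phi_1 .
$$
Let $\nu_1,\nu_2$ be the two largest singular values of the real $4\times4$ matrix $O=\sum_m\psi_m\phi_m^T$, which has rank at most two. Put $\mu=(\nu_1-\nu_2)^2$.

*Step 1.* By construction,
$$
E_{00}+\bar E_{00}+M_{11}+\bar M_{11}=|U_0^+-U_0^-|^2+\sum_l|U_l^++U_l^-|^2 .
$$
The identity $\sum_k\bar e_kve_k=4\,{\rm Re}\,v$ gives $\sum_k|U_k|^2=4(\nu_1^2+\nu_2^2)$.

The $U_k$ depend linearly on $O$. Inserting the singular value decompositions and using $\sum_k\eta_k\bar e_kve_k=2\bar v$ gives
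$$
\Big|\sum_k\eta_k(U_k^+,U_k^-)\Big|\le2(\nu_1^++\nu_2^+)(\nu_1^-+\nu_2^-)\le\sum_\pm(\nu_1^\pm+\nu_2^\pm)^2 .
$$
Consequently,
$$
E_{00}+\bar E_{00}+M_{11}+\bar M_{11}\ge2\mu^++2\mu^- . \tag{S11}
$$

*Step 2.* The operator $\sigma_1\otimes I$ anticommutes with $\theta\otimes\theta$. Up to sign, it therefore acts as $\sigma_2$ in each sector basis. The operator $I\otimes\sigma_1$ agrees with it in one sector and has the opposite sign in the other. The parallelogram identity, keeping only real parts of the amplitudes, gives
$$
E_{10}+E_{01}\ge2|{\rm Im}\,W^+|^2+2|{\rm Im}\,W^-|^2 . \tag{S12}
$$

*Step 3.* Write the real Gram matrices of $(\psi_1,\psi_2)$ and $(\phi_1,\phi_2)$ as $\Gamma=g_0+g_1\sigma_1+g_3\sigma_3$ and $\Gamma'=h_0+h_1\sigma_1+h_3\sigma_3$. Put $\mathbf g=(g_1,g_3)$ and $\mathbf h=(h_1,h_3)$. The identity $(u\bar v,u'\bar v')=(\bar uu',\bar vv')$ gives
$$
|V|^2-|W|^2=4\,\mathbf g\cdot\mathbf h,\qquad (V,W)=2(g_3h_1-g_1h_3).
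$$
The largest eigenvalue of the Gram matrix of $V,W$ is thus $|W|^2+2(\mathbf g\cdot\mathbf h+|\mathbf g||\mathbf h|)$. By the Cauchy–Schwarz inequality,
$$
\mu={\rm Tr}\,\Gamma\Gamma'-2\sqrt{\det\Gamma\det\Gamma'}\ge2(\mathbf g\cdot\mathbf h+|\mathbf g||\mathbf h|).
$$
Hence $({\rm Re}\,V)^2+({\rm Re}\,W)^2\le|W|^2+\mu$, that is, $({\rm Re}\,V)^2\le|{\rm Im}\,W|^2+\mu$.

Finally, we may choose the phase of $\psi$ so that $\langle\phi|\psi\rangle$ is real. Then
$$
M_{00}=({\rm Re}\,V^++{\rm Re}\,V^-)^2\le2\sum_\pm\big(|{\rm Im}\,W^\pm|^2+\mu^\pm\big).
$$
Equations (S11) and (S12) now give (S8). ∎

## III. Fidelity of a single outcome

We show that
$$
G\le\max\{F_d,a_0\}\,N. \tag{S13}
$$

First suppose that $F_d\ge a_0$, and set $\ell=(1-F_d)/F_d$. We need $\sum a_ib_j(E_{ij}-\ell M_{ij})\ge0$.

Let $\hat a=(1-a_0,a_1,a_2,a_3)$, and define $\hat b$ likewise. The vectors $H\hat a$ and $H\hat b$ are nonnegative, so (S1) gives $\sum\hat a_i\hat b_jD_{ij}\le0$. Add this sum to the required expression. The coefficients of $M_{l0}$ and $M_{0l}$ are then nonnegative, because $F_d\ge a_0\ge b_0$. It therefore suffices to prove
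$$
\mu D_{00}\le\sum_l(\alpha_lE_{l0}+\beta_lE_{0l})+\zeta\sum_{n,l}M_{nl},
$$
where $\alpha_l=c_ba_l$, $\beta_l=c_ab_l$, $\zeta=(1-\ell)a_3b_3$, and
$$
\mu=\ell a_0b_0-(1-a_0)(1-b_0)=\alpha_3+\beta_3+\zeta .
$$

From $\ell a_0\le1-a_0$ we get $\mu\le\sum\alpha_l$, and hence $c_ab_3\le c_bm_a$. Together with
$$
(1-\ell)(a_0b_0+a_3b_3)=c_a(b_0-b_3)+c_bm_a,
$$
this gives $(1-\ell)b_3\le c_bm_a/a_0\le c_b$. Thus $\zeta\le\alpha_3\le\beta_3$.

Using (S6) with weight $\zeta$ leaves the coefficients $\alpha'_l=\alpha_l-\zeta$, $\beta'_l=\beta_l-\zeta$ and $\mu'=\alpha_3'+\beta_3'\le\sum\alpha_l'$. The remaining inequality follows in two cases.

- If $\beta'_3\ge2\alpha'_3$, use (S5) with weight $\alpha_3'$. Add the inequalities (S4) with weights at most $\alpha'_n-\alpha'_3$ and total weight $\beta'_3-2\alpha'_3$.
- Otherwise, use (S5) with weight $(2\beta_3'-\alpha_3')/3$ and its DOF-exchanged version with weight $(2\alpha_3'-\beta_3')/3$.

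Now suppose that $F_d<a_0$, and increase $b_0$ at fixed profile. At $b_0=a_0$, Eq. (S3) gives $2R_*-1=\kappa c_a/s_a<c_a$, so $F_d>a_0$. Some intermediate state therefore has $F_d=a_0$. The actual $\rho_b$ is obtained from it by mixing with the separable Bell-diagonal state $(\frac12,\frac q2)$, which is an LOCC operation. The first case then gives $G\le a_0N$.

## IV. Joint constraint on all outcomes

Assume that $F_d\ge a_0$. The state $a$ can be prepared by LOCC from $(a_0,m_a-a_3,a_3,a_3)$, by randomly exchanging the labels 1 and 2. This replacement preserves $P$, $F_d$, $F_r$ and the relations of Sec. I. For upper bounds we may therefore take $a_2=a_3$.

Let $y_{00}=s_b$ and $y_{1l}=b_l-b_3$, with all other $y_{ij}$ zero. Define
$$
Y=\sum y_{ij}T_{ij}+2b_3(\bar M_{00}+\bar E_{00})\ge0 .
$$
Since $\bar M_{00}+\bar E_{00}=\frac14\sum\eta_i\eta_jT_{ij}$, the values of $Y$ sum to one over all Kraus operators.

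**Proposition.** The quantity $\Phi(r)=rN+(a_0-r)Y-G$ is nonnegative at $r=R_*$. It is also nonnegative at $r=R$ if $b_2=b_3$ or $F_r\le\frac12$.

*Proof.* For $\frac12\le r\le a_0$, define the nonnegative numbers
$$
\tau=2r-1,\quad\gamma=a_0-r,\quad\delta=b_1-b_2,\quad g=2(\gamma+\tau a_3)b_3,\quad h=\tau s_ab_3,
$$
$$
w_{ij}=\tau(a_ib_j-a_3b_3\eta_i\eta_j)+2\gamma y_{ij}.
$$
Note that $c_a=\tau+2\gamma$ and
$$
2\Phi=\sum\big(w_{ij}+\tfrac g2\eta_i\eta_j\big)T_{ij}-\sum a_ib_jD_{ij}.
$$
Use $\sum\eta_i\eta_jT_{ij}=4\bar E_{00}-\frac12\sum\eta_i\eta_jD_{ij}$. In the terms containing $w$, substitute $T_{0j}=2E_{0j}+D_{0j}$ and, for $i\ge1$, $T_{ij}=2M_{ij}-D_{ij}$. Because $\sum_iw_{ij}=c_ab_j-g\eta_j$, the terms in $D$ collect into
$$
-\sum_{i\ge1,\,j}\big[2ra_ib_j+2\gamma y_{ij}+\tfrac12(\gamma-\tau a_3)b_3\eta_j\big](D_{0j}+D_{ij}).
$$
Applying (S2) gives the exact expansion
$$
\Phi=g\bar E_{00}+\sum_jw_{0j}E_{0j}+\sum_{i\ge1,\,j}w_{ij}M_{ij}+\sum_j\big[\lambda_j(\bar M_{2j}+\bar M_{3j})+\lambda'_j\bar M_{1j}\big], \tag{S14}
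$$
where
$$
\begin{aligned}
\lambda_0&=\gamma m_b-rm_ac_b-2\tau a_3b_3=Q(R_*-r)-g-h,\\
\lambda_l&=rm_a(1-2b_l)+\gamma(m_b-2b_l)\ \ge\ \lambda_1=Q(r-F_r)-\tau s_ab_2,\\
\lambda'_0&=2(\gamma-\tau a_3)b_3-2ra_3c_b=2\kappa(s_am_b-rQ),\\
\lambda'_l&=2ra_3(1-2b_l)\ge0 .
\end{aligned}
$$

We remove negative coefficients with the Lemma. Put $J_{ij}=D_{0j}-E_{ij}$, which equals the right side of (S2) minus $M_{ij}$. By (S4), (S5), (S7) and (S8), the following quantities are nonnegative:
$$
Z_1^{(j)}=\sum_{j'\ne j}E_{0j'}-J_{1j},\qquad Z_2=\sum_l(2E_{0l}-J_{l0}),
$$
$$
Z_3=\bar E_{00}+\sum_l(E_{0l}-J_{l0}),\qquad Z_4=E_{01}+\bar E_{00}+M_{11}+\bar M_{11}-J_{10}.
$$

When $b_2=b_3$, we have $w_{01}=h+\tau a_0\delta$, $w_{02}=w_{03}=h$ and $w_{11}=(\tau m_a+2\gamma)\delta$. We also have
$$
g+2h=2b_3[\gamma+\tau(1-a_1)]\le2b_3c_a\le2b_3(a_0-a_3)=Q(R_*-F_r). \tag{S15}
$$

*Case 1: $r=\frac12\ge F_r$.* Here $\lambda_0=(c_am_b-c_bm_a)/2$, $\lambda_1=Q(\frac12-F_r)$ and $\lambda_0'=c_ab_3-c_ba_3$. All coefficients in (S14) are nonnegative.

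*Case 2: $r=F_r>\frac12$ and $b_2=b_3$.* Here $\lambda_1=-h$. Also $\lambda_0'\ge0$, since $rQ=a_0b_1+a_3b_2\le s_am_b$.

Subtracting $hZ_1^{(1)}$ from $\Phi$ raises $\lambda_1$ to zero. It lowers each of $\lambda_0,\lambda_2,\lambda_3,w_{00},w_{02},w_{03},w_{11}$ by $h$. Each of these is at least $h$:

- We have $w_{02}=w_{03}=h$, and (S15) gives $\lambda_0\ge h$.
- Since $b_0\ge3b_3$, we have $w_{00}\ge\tau(a_0b_0-a_3b_3)\ge h$.
- Each of $\lambda_2,\lambda_3,w_{11}$ is at least $\gamma\delta$. From $R_*\le a_0$ we get $Q\gamma\ge2(a_0-a_3)b_3$. Also $Q\tau=(a_0-a_3)\delta-m_as_b$. Hence $\gamma\delta\ge2\tau b_3\ge h$.

Thus $\Phi\ge hZ_1^{(1)}\ge0$.

*Case 3: $r=R_*$.* At fixed $b_0$ and $b_3$, the value $R_*$ is fixed and $\Phi$ is affine in $b_1$. By convexity and the symmetry between labels 1 and 2, it suffices to treat $b_2=b_3$.

Now $\lambda_0=-(g+h)$ and $\lambda_0'=-2K$, where $K=\kappa c_ab_3$. Equation (S3) and $Q=2m_as_b+m_b-m_a$ give
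$$
2(\tau m_as_b-c_ab_3)=c_am_b-c_bm_a-\tau(m_b-m_a)\ge2\gamma(m_b-m_a)\ge0 . \tag{S16}
$$
Dividing by $m_b$ shows that $\kappa c_a\le\tau s_a$, so $K\le h$. Moreover,
$$
g+h-2K=\kappa\delta(c_a-\tau m_a)\ge0 .
$$
The following weights are therefore nonnegative:
$$
t_3=\min\{g,K\},\qquad t_1=h-2K+t_3,\qquad t_2=K-t_3,\qquad t_4=g-t_3 .
$$

We need two bounds on $t_4=(g-K)_+$:
$$
t_4\le\tau a_0\delta,\qquad t_4\le(\tau m_a+2\gamma)\delta . \tag{S17}
$$
The first follows from $g-K\le\kappa\delta(c_a-\tau m_a)\le\tau(s_a-a_3)\delta$. If $\tau(1-2m_a)<2\gamma$, then $\tau a_0\le\tau m_a+2\gamma$, so the first bound implies the second. Otherwise,
$$
g-K=b_3[2\gamma(1-\kappa)-\kappa\tau(1-2m_a)]\le2\gamma(1-2\kappa)b_3\le2\gamma\delta,
$$
which again gives the second.

Subtract $t_1Z_1^{(0)}+t_2Z_2+t_3Z_3+t_4Z_4$ from $\Phi$. This brings $\lambda_0$, $\lambda_0'$, $w_{02}$, $w_{03}$ and the coefficient of $\bar E_{00}$ exactly to zero. Table S1 lists all other changes.

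**Table S1.** Remaining coefficients in Case 3.

| Coefficient | Decrease | Why it stays nonnegative |
|---|---|---|
| $w_{01}$ | $h+t_4$ | (S17) |
| $w_{11}$ | $t_4$ | (S17) |
| $w_{20},w_{30}$ | $K$ | remainder is $\kappa(\tau m_as_b-c_ab_3)$; use (S16) |
| $w_{10}$ | $g+h-K$ | remainder is $(1-\kappa)(\tau m_as_b-c_ab_3)$; use (S16) |
| $\lambda_l$ | $g+h$ | (S15) |
| $\lambda'_l$ | at most $2K+g$ | $2K+g=2ra_3c_b+4\tau a_3b_3\le2ra_3(c_b+4b_3)=\lambda_1'\le\lambda_l'$ |

Hence $\Phi\ge0$. ∎

## V. Proof of the main results

Summing the Proposition over the Kraus operators of outcome $k$ gives
$$
p_k(F_k-r)\le(a_0-r)Y_k,\qquad Y_k\ge0,\qquad\sum_kY_k=1. \tag{S18}
$$
The same $Y_k$ serves for both values of $r$.

*Theorem 2.* The upper bounds follow from (S13) and from (S18) at $r=R_*$. If $F_d\le a_0$, the bypass attains the bound. Otherwise, for $\pi\le P$, accept a fraction of the successful parity checks. For $\pi\ge P$, run the check with probability $(1-\pi)/Q$, and accept its successes together with all bypass events.

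*Theorem 1.* If $F_d\le a_0$, take $\xi=0$ and use (S13). Otherwise $R\le R_*<a_0$. Define
$$
\varphi(F)=\max\Big\{0,\frac{F-R}{a_0-R},\frac{F-R_*}{a_0-R_*}\Big\},
$$
so that $\varphi(a_0)=1$ and $\varphi(F_d)=1/P$. Equation (S18) gives
$$
\sum_kp_k\varphi(F_k)\le1. \tag{S19}
$$

Let $L(t)=\sum_kp_k(F_k-t)_+$, and choose $\xi=L(a_0)/[P(F_d-a_0)]$. For $F\le F_d$ we have $(F-a_0)_+/[P(F_d-a_0)]\le\varphi(F)$. Thus (S13) and (S19) give $\xi\le1$.

Let $L_\xi$ be the corresponding function for the time-sharing protocol. By construction, $L(a_0)=L_\xi(a_0)$, and both functions vanish for $t\ge F_d$. Rearranging (S19) gives
$$
L(R)\le a_0-R-\frac{R_*-R}{a_0-R_*}L(a_0)=a_0-R-\xi Q(R_*-R)=L_\xi(R).
$$
The function $L$ is convex, while $L_\xi$ is affine on $[R,a_0]$ and on $[a_0,F_d]$. Hence $L\le L_\xi$ for $t\ge R$. For $t<R$,
$$
L(t)\le L(R)+R-t\le L_\xi(t).
$$
Every continuous nondecreasing convex function on $[0,1]$ is a uniform limit of constants plus nonnegative combinations of the functions $(F-t)_+$. This proves Eq. (3).

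The upper bound stated in the Conclusion follows because both inputs can be prepared by LOCC from inputs with the profile $(q_1+q_2-q_3,q_3,q_3)$.

*Corollary.* Equation (S19) gives $\pi\le P$ and Eq. (5). Time sharing with $\xi=\pi/P$ attains equality.

Suppose that $\pi=P$ and $F_r\le\frac12$. Every entangled two-qubit state can be locally filtered, with nonzero probability, to fidelity above $\frac12$ [12]. Appending such a filter to an entangled residual output would violate Eq. (5). All residual outputs are therefore separable. If instead $F_r>\frac12$, the parity check itself leaves an entangled residual output. ∎

## VI. Different noise profiles

Take $a=(\frac45,\frac15,0,0)$ and $b=(\frac45,\frac1{15},\frac1{15},\frac1{15})$. Then $P=\frac{18}{25}$, $F_d=\frac89$ and $R_*=\frac47$.

Let $f_a,f_b\in\{0,1\}$ indicate whether the $\sigma_3$ values of Alice and Bob differ on each DOF. Consider four separable branches:

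1. With weight $\frac12$, apply the successful parity check, which selects $f_a=f_b$.
2. With weight $\frac12$, measure $b$, select $f_b=0$, and output $a$.
3. With weight $\frac12$, measure $a$, select $f_a=1$, and output $b$.
4. With weight $1$, measure both DOFs, select $(f_a,f_b)=(0,1)$, and reject.

Their effects sum to the identity, so they form a separable instrument. It accepts with probability $\frac{67}{75}$ and has fidelity $\frac{56}{67}\approx0.836$, whereas Eq. (6) would give about $0.827$. The common-profile assumption therefore cannot simply be dropped from a bound on all separable operations.
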